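\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\newcommand{\eps}{\varepsilon}
\newcommand{\Ex}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newtheorem{thm}{Theorem}[section]
\newtheorem{define}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{fact}[thm]{Fact}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}

\begin{document}

\title{A discrepancy version of the Bollob\'as--Eldridge--Catlin conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Bollob\'as--Eldridge--Catlin conjecture predicts the minimum degree that forces an $n$-vertex graph to contain every $n$-vertex graph $H$ of maximum degree $\Delta$. Balogh, Csaba, Pluh\'ar and Treglown asked whether minimum degree $(1-\frac1{\Delta+2}+o(1))n$ forces a copy of $H$ of high discrepancy in every $2$-edge-colouring. We prove this for every $\Delta\ge2$ and every number of colours, with a degree condition that is exact for two colours. For $\Delta\ge3$ we show that minimum degree $(1-\frac1{\Delta+1}+o(1))n$ already suffices, unless $H$ is close to a $K_{\Delta+1}$-tiling. Finally, we allow $\Delta$ to grow with $n$, even linearly, and obtain discrepancy of order $\sum_v\sqrt{d_H(v)}$, which in general is best possible.
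\end{abstract}
\maketitle

\section{Introduction}

\subsection{Discrepancy of graphs}
Discrepancy theory studies the imbalance that every colouring of a structure must display. In the graph setting, the edges of a host graph $G$ are coloured, and one looks for a copy of a given graph $H$ on which some colour receives noticeably more than its share.

\begin{define}
Suppose the edges of $G$ are coloured with $q$ colours. The \emph{bias} of a copy of $H$ in $G$ is the number of its edges in its most frequent colour, minus $e(H)/q$.
\end{define}

If the colours are $-1$ and $1$, then the absolute value of the sum of the labels on a copy, called its absolute discrepancy, is twice its bias. A spanning subgraph of an $n$-vertex graph has \emph{high discrepancy} if its bias is $\Omega(n)$.

Erd\H{o}s, F\"uredi, Loebl and S\'os~\cite{EFLS} showed that every $2$-colouring of $K_n$ contains a high discrepancy copy of any spanning tree of maximum degree at most $(1-\eps)n$. Balogh, Csaba, Jing and Pluh\'ar~\cite{BCJP} turned to hosts of large minimum degree, and proved that $3n/4$ is the threshold for a Hamilton cycle of high discrepancy (see~\cite{FHLT,GKM} for more colours). For cliques there is the following analogue of the Hajnal--Szemer\'edi theorem~\cite{HS}.

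\begin{thm}[Balogh, Csaba, Pluh\'ar and Treglown~\cite{BCPT}]\label{old}
Let $r\ge3$ and $\eta>0$. If $r$ divides $n$ and $G$ is an $n$-vertex graph with $\delta(G)\ge(1-\frac1{r+1}+\eta)n$, then for large $n$ every $2$-colouring of $G$ contains a perfect $K_r$-tiling of high discrepancy.
\end{thm}

The two-colour thresholds have since been found for powers of Hamilton cycles by Brada\v c~\cite{Bradac}, and for perfect tilings with any fixed graph by Brada\v c, Christoph and Gishboliner~\cite{BCG}. Chan, Cheng, Gishboliner and Li~\cite{CCGL} extended Theorem~\ref{old} to any number of colours. In all of these minimum degree results, the spanning graph falls into small pieces when few vertices are deleted.

\subsection{Spanning subgraphs of bounded degree}
Bollob\'as and Eldridge~\cite{BE} and Catlin~\cite{Catlin} conjectured that an $n$-vertex graph $G$ with $\delta(G)\ge(\Delta n-1)/(\Delta+1)$ contains every $n$-vertex graph of maximum degree $\Delta$, expanders included. This was proved for $\Delta=2$ in~\cite{AB}, and for $\Delta=3$ and large $n$ in~\cite{CSS}. Weaker general bounds appear in~\cite{SS,KKY}. Very recently, Lin and Yang~\cite{LY} proved it for every fixed $\Delta$ and large $n$.

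The paper~\cite{BCPT} closes by asking for a discrepancy version, a problem its authors describe as extremely challenging.

\begin{question}[{\cite[Question 7.2]{BCPT}}]\label{ques}
Fix $\Delta\ge2$ and $\eta>0$. Let $G$ and $H$ be large $n$-vertex graphs with $\Delta(H)=\Delta$ and $\delta(G)\ge(1-\frac1{\Delta+2}+\eta)n$. Must every $2$-colouring of $G$ contain a copy of $H$ of high discrepancy?
\end{question}

Here one must of course assume that $H$ has $\Omega(n)$ edges. For complete hosts, Christoph, Gishboliner and Krivelevich~\cite{CGK} treated graphs $H$ with $\Delta(H)\le(1-\eps)n$. In any $2$-colouring of $K_n$ they found a copy of bias $\Omega(\eps n)$ if $H$ has no isolated vertices, and of bias $\Omega(\sqrt{\eps d}\,n)$ if $H$ is $d$-regular.

\subsection{Our main results}
We answer Question~\ref{ques} in the affirmative, for any number of colours and with no error term in the degree condition.

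\begin{thm}\label{main}
For all integers $\Delta,q\ge2$ there exist $\gamma>0$ and $n_0$ such that the following holds. Let $G$ and $H$ be graphs on $n\ge n_0$ vertices with $\Delta(H)\le\Delta$ and
$$\delta(G)\ge\Big(1-\frac1{\Delta+2}\Big)n+m,\qquad m>0.$$
Then every $q$-colouring of $G$ contains a copy of $H$ with bias at least $\gamma\min\{m,e(H)\}$.
\end{thm}

For $q=2$ and $m=0$, every copy of a perfect $K_{\Delta+1}$-tiling can have bias zero. Our second theorem shows that, for $\Delta\ge3$, such tilings are essentially the only obstruction all the way down to the Bollob\'as--Eldridge--Catlin threshold. Given $\Delta$, let $t(H)$ be the number of edges of $H$ that lie in no copy of $K_{\Delta+1}$.

\begin{thm}\label{brooks}
For all integers $\Delta\ge3$, $q\ge2$ and all $\eta>0$ there exist $\gamma>0$ and $n_0$ such that the following holds. Let $G$ and $H$ be graphs on $n\ge n_0$ vertices with $\Delta(H)\le\Delta$ and
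$$\delta(G)\ge\Big(1-\frac1{\Delta+1}+\eta\Big)n.$$
Then every $q$-colouring of $G$ contains a copy of $H$ with bias at least $\gamma\,t(H)$.
\end{thm}

Suppose $q=2$, $\Delta\ge3$ and $H$ has no isolated vertices. In the degree range of Theorem~\ref{brooks}, the two theorems guarantee a bias of order $t(H)+\max\{m,0\}$, where $m=\delta(G)-(1-\frac1{\Delta+2})n$. For \emph{every} such $H$, this order is correct up to an additive constant (Proposition~\ref{extremal}).

Theorem~\ref{brooks} also reduces the $q$-colour threshold problem to the case of cliques. Following~\cite{CCGL}, let $\delta_{r,q}$ be the infimum of those $\delta$ for which minimum degree $\delta n$ forces a perfect $K_r$-tiling of high discrepancy in every $q$-colouring, when $n$ is a large multiple of $r$.

\begin{cor}\label{cor}
Fix $\Delta\ge3$, $q\ge2$ and $\eta>0$. If $n$ is large and $G$ is a $q$-coloured $n$-vertex graph with $\delta(G)\ge(\delta_{\Delta+1,q}+\eta)n$, then $G$ contains a high discrepancy copy of every $n$-vertex graph $H$ with $\Delta(H)\le\Delta$ and no isolated vertices.
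\end{cor}

For example, it is shown in~\cite{CCGL} that $\delta_{r,q}=1-1/r$ if $r\ge4$ and $q\ge\binom{r+1}2+2$. With this many colours, high discrepancy therefore requires asymptotically no more than the Bollob\'as--Eldridge--Catlin bound.

Our last theorem answers Question~\ref{ques} uniformly in $\Delta$, and shows how the bias grows with the degrees.

\begin{thm}\label{all}
For all $\eps>0$ and $q\ge2$ there exist $\gamma>0$ and $n_0$ such that the following holds for all $n\ge n_0$ and all integers $\Delta\ge2$. Let $G$ and $H$ be $n$-vertex graphs with $\Delta(H)\le\Delta$ and
$$\delta(G)\ge\Big(1-\frac{1-\eps}{\Delta+2}\Big)n.$$
Then every $q$-colouring of $G$ contains a copy of $H$ with bias at least $\gamma\sum_{v\in V(H)}\sqrt{d_H(v)}$.
\end{thm}

For $G=K_n$ the hypothesis reads $\Delta+2\le(1-\eps)n$. So, apart from the explicit dependence on $\eps$, Theorem~\ref{all} contains both of the results of~\cite{CGK} quoted above. It also addresses a point raised there. The examples in~\cite{CGK} with only linear discrepancy have average degree up to $n^{1/3}/\mathrm{polylog}\,n$, and the authors ask whether the answer changes for denser graphs. At least half the edges of any graph $H$ have an end of degree at most $2\sqrt{e(H)}$, whence $\sum_v\sqrt{d_H(v)}\ge e(H)^{3/4}/3$. Thus, for fixed $\eps$, the bias is superlinear once the average degree is $\omega(n^{1/3})$.

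\smallskip
The paper is organised as follows. Section~\ref{sec:not} contains definitions and Section~\ref{sec:ex} the extremal examples. Our tools are presented in Section~\ref{sec:tools}, and Section~\ref{sec:over} sketches the arguments. We treat bounded degrees in Section~\ref{sec:bdd} and arbitrary degrees in Section~\ref{sec:all}. The packing lemma on which both rely is proved in Section~\ref{sec:pack}. We end with open problems.

\section{Notation and definitions}\label{sec:not}
For a graph $G$, we write $\overline G$ for its complement, $N_G[v]:=N_G(v)\cup\{v\}$, and $N_G(Y):=\bigcup_{y\in Y}N_G(y)$. All colourings are edge colourings. The notation $\alpha\ll\beta$ means that $\alpha$ is positive and sufficiently small in terms of $\beta$ and all constants to the right of $\beta$.

For an embedding $\phi$ of a graph into a coloured graph, $e_i(\phi)$ is the number of edges mapped to edges of colour $i$.

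\begin{fact}\label{two}
If $\phi,\phi'$ are embeddings of $H$ into a $q$-coloured graph and $|e_i(\phi)-e_i(\phi')|\ge s$, then one of them has bias at least $s/(2q)$.
\end{fact}
Indeed, in one of them $e_i$ differs from $e(H)/q$ by at least $s/2$. If it is below $e(H)/q$, then some other colour is above $e(H)/q$ by at least $s/(2(q-1))$.

\begin{define}
A $4$-cycle $x_0y_0x_1y_1$ in a coloured graph is \emph{balanced} if its two perfect matchings carry the same multiset of colours. Equivalently, the indicator function $g$ of each colour satisfies
\begin{equation}\label{bal}
g(x_0y_0)-g(x_0y_1)-g(x_1y_0)+g(x_1y_1)=0.
\end{equation}
\end{define}

We use the language of list packing~\cite{GKMY}. A \emph{triple of order $n$} is $(J,F,Z)$, where $J$ and $F$ are graphs on disjoint $n$-element sets $A$ and $B$, and $Z\subseteq A\times B$ is a set of forbidden pairs. We call the elements of $B$ \emph{positions}. For $z\in A\cup B$, let $Z(z)$ be the set of elements that form a pair of $Z$ with $z$.

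A \emph{partial packing} is an injection from a subset of $A$ to $B$ that uses no pair of $Z$ and maps no edge of $J$ to an edge of $F$. It is a \emph{packing} if its domain is $A$. Thus the packings of $(H,\overline G,\emptyset)$ are the embeddings of $H$ into $G$. The vertices in the domain of a partial packing are \emph{placed}. A position $y$ is \emph{available} for an unplaced vertex $v$ if it is unoccupied and $y\notin Z(v)\cup N_F(Y)$, where $Y$ is the set of images of the placed $J$-neighbours of $v$.

\begin{define}
A triple of order $n$ is \emph{$(\eps,\beta)$-sparse} if there are integers $\Delta\ge\Delta(J)$ and $D\ge\Delta(F)$ such that
\begin{itemize}
\item[(S1)] $(\Delta+1)(D+1)\le(1-\eps)n$;
\item[(S2)] $|Z(v)|+d_J(v)D\le(1-\eps)n$ for all $v\in A$, and $|Z(x)|+d_F(x)\Delta\le(1-\eps)n$ for all $x\in B$;
\item[(S3)] $|Z|\le\beta n^2$.
\end{itemize}
\end{define}

\section{The extremal examples}\label{sec:ex}
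Let $r\ge3$ and let $N$ be a multiple of $2r(r+1)$. It is shown in~\cite[Sections 1.3 and 3]{BCPT} that the complete balanced $(r+1)$-partite graph on $N$ vertices has a $2$-colouring in which every perfect $K_r$-tiling has bias zero. Denote this coloured graph by $T_{r,N}$.

Taking $r=\Delta+1$ shows that Theorem~\ref{main} fails for $m=0$, in the sense that no positive bias is forced. Taking $r=\Delta$, and $H$ a perfect $K_\Delta$-tiling, shows that $\eta$ cannot be removed from Theorem~\ref{brooks}. The size of the bias is also correct.

\begin{prop}\label{extremal}
Let $\Delta\ge2$ and $0\le m\le\frac n{\Delta+2}-1$. There is a $2$-coloured $n$-vertex graph $G$ with $\delta(G)\ge(1-\frac1{\Delta+2})n+m$ and the following property. If $H$ is an $n$-vertex graph with $\Delta(H)\le\Delta$ and no isolated vertices, then every copy of $H$ in $G$ has bias $O_\Delta(t(H)+m+1)$.
\end{prop}
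\begin{proof}
Let $r:=\Delta+1$, and let $N$ be the largest multiple of $2r(r+1)$ with $N\le n-(r+1)m$. Obtain $G$ from $T:=T_{r,N}$ by adding $n-N$ vertices joined to all other vertices, and colour the new edges arbitrarily. The degree condition holds.

Given a copy of $H$, let $\mathcal T$ be the set of its $K_r$-components that lie inside $T$. For some $s=O_\Delta(t(H)+m+1)$, the tiling $\mathcal T$ misses at most $s$ vertices of $T$ and at most $s$ edges of the copy. Each tile avoids exactly one class of $T$; suppose $a_i$ tiles avoid class $i$. Since $|\mathcal T|\le N/r$ and $|\mathcal T|-a_i\ge N/(r+1)-s$, we have $a_i\le\frac N{r(r+1)}+s$.

Delete at most $s$ tiles of each kind, so that $a_i\le\frac N{r(r+1)}$ for all $i$. We can then add tiles until equality holds for all $i$. The result is a perfect $K_r$-tiling of $T$, so it has bias zero, and it differs from the copy of $H$ in $O_\Delta(s)$ edges.
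\end{proof}

For Theorem~\ref{all} we use the following example, given in~\cite{CGK} for $q=2$. Split $V(K_n)$ into $q$ equal classes indexed by $\mathbb Z_q$, and colour each edge by the sum of the indices of its ends. If $H$ is $d$-regular and its non-trivial eigenvalues are $O(\sqrt d)$ in absolute value, then by the expander mixing lemma every copy of $H$ has bias $O(\sqrt d\,n)$.

\section{Useful results}\label{sec:tools}

\subsection{A packing lemma}
The following lemma is proved in Section~\ref{sec:pack}.

\begin{lem}\label{pack}
For every $0<\eps<1$ there exist $\beta,C,n_0>0$ such that every $(\eps,\beta)$-sparse triple of order $n\ge n_0$ has a packing. Moreover, there is a random packing $\phi$ such that
$$\Pb(\phi(u)=y\text{ and }\phi(u')=y')\le C/n^2$$
for all distinct $u,u'\in A$ and all $y,y'\in B$.
\end{lem}

For $Z=\emptyset$ and bounded $\Delta$, the existence of a packing follows from~\cite{LY}. We also need the forbidden pairs, the probability bound, and constants that do not depend on $\Delta$.

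Given a partial packing $\psi$, form the \emph{residual triple} as follows. Delete the placed vertices and their images, and additionally forbid every remaining pair $(v,x)$ for which some placed $u$ has $uv\in E(J)$ and $\psi(u)x\in E(F)$. Any partial packing of the residual triple, together with $\psi$, is a partial packing of the original triple. The left-hand sides in (S2) do not increase, and each placed vertex adds at most $\Delta D\le n$ forbidden pairs. This gives the following.

\begin{fact}\label{resid}
Let $\beta\le\eps/4$. If a triple of order $n$ is $(\eps,\beta)$-sparse and $\psi$ places at most $\beta n$ vertices, then the residual triple is $(\eps/2,4\beta)$-sparse, with the same $\Delta$ and $D$.
\end{fact}

\begin{cor}\label{extend}
For every $\eta>0$ there exist $\beta>0$ and $n_0$ such that the following holds. Let $G,H$ be graphs on $n\ge n_0$ vertices with $\Delta(H)\le\Delta$ and $\delta(G)\ge(1-\frac1{\Delta+1}+\eta)n$. If $S\subseteq V(H)$ and $|S|\le\beta n$, then every embedding of $H[S]$ into $G$ extends to an embedding of $H$.
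\end{cor}
\begin{proof}
The triple $(H,\overline G,\emptyset)$ is $(\eta,\beta)$-sparse, with $D=n-1-\delta(G)$. Apply Fact~\ref{resid} and Lemma~\ref{pack}.
\end{proof}

\subsection{Balanced $4$-cycles}
Unbalanced cycles were used in the study of $K_r$-tilings in~\cite{CCGL}, and an identity like~\eqref{bal} appears in the proof of Theorem~\ref{old}. We need to know what happens when there are no unbalanced $4$-cycles.

\begin{lem}\label{struct}
Let $\Gamma$ be a coloured graph on $N$ vertices with $\delta(\Gamma)>2N/3$, in which every $4$-cycle is balanced. Then there are a colour $i$ and an independent set $X$ such that an edge has colour $i$ if and only if it has no end in $X$.
\end{lem}
\begin{proof}
Identify the colours with the unit vectors $\mathbf e_1,\dots,\mathbf e_q\in\mathbb R^q$, and let $f(xy)$ be the colour of $xy$. Any three vertices have a common neighbour. By~\eqref{bal}, the vector $h(x,x'):=f(xy)-f(x'y)$ does not depend on the choice of a common neighbour $y$ of $x$ and $x'$. Using a common neighbour of three vertices, we get $h(x,x')+h(x',x'')=h(x,x'')$. Hence $h(x,x')=g(x)-g(x')$ for some $g:V(\Gamma)\to\mathbb R^q$.

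It follows that $f(xy)=g(x)+g'(y)$ for some function $g'$. Since $f$ is symmetric and $\Gamma$ is connected, $g'-g$ is constant. After shifting $g$, we have $f(xy)=g(x)+g(y)$ for every edge $xy$.

Let $abcd$ be a $K_4$ in $\Gamma$. As $f(ab)+f(cd)=f(ac)+f(bd)$, either $f(ab)=f(ac)$ or $f(ab)=f(bd)$. So $g(b)=g(c)$ or $g(a)=g(d)$. Thus there is a colour $i$ for which $P:=\{x:g(x)=\mathbf e_i/2\}$ is non-empty.

A vertex $z\notin P$ with a neighbour in $P$ has $g(z)=\mathbf e_j-\mathbf e_i/2$ for some $j\ne i$. Two such vertices cannot be adjacent, because the sum of their values has a negative coordinate. Independent sets have size at most $N-\delta(\Gamma)$. Looking at the neighbourhood of a vertex of $P$, we deduce that $|P|\ge2\delta(\Gamma)-N>N-\delta(\Gamma)$. Hence every vertex has a neighbour in $P$, and $X:=V(\Gamma)\setminus P$ is as required.
\end{proof}

\section{Overview of the proofs}\label{sec:over}
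The template method of~\cite{BCPT} places whole components of $H$ in a small part of $G$, which is not possible when $H$ is an expander. Instead we fix the neighbours of a few vertices of $H$ so that each of these vertices has two possible images.

Suppose that $uv\in E(H)$, that $v$ may go to $x_0$ or $x_1$, and that $u$ may go to $y_0$ or $y_1$. In the alternating sum of the four resulting colour counts, everything cancels except the left-hand side of~\eqref{bal}. So an unbalanced $4$-cycle lets us change the colour counts locally. Setting this up requires common neighbours of only $\Delta+1$ vertices, unless $uv$ lies in a $K_{\Delta+1}$, in which case it requires common neighbours of $\Delta+2$ vertices. This explains the two thresholds. If there are many disjoint such configurations, Corollary~\ref{extend} puts them all into one copy of $H$. If there are few, Lemma~\ref{struct} shows that one colour dominates.

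For large $\Delta$ we choose linearly many pairs of vertices at random, and arrange that each pair can be swapped independently. The number of edges of a given colour is then a quadratic polynomial in the swaps. Its quadratic part does not depend on how the rest of $H$ is embedded, and this part alone forces a large bias. Swapping pairs to gain a square root is an idea used for complete hosts in~\cite{BS,CGK}.

Lemma~\ref{pack} is proved by a weighted random greedy process, followed by absorption in the sense of~\cite{RRS}. Processing the vertices in random order, with weights selected by Brouwer's theorem, is a device used by Lin and Yang~\cite{LY} to find balanced homomorphisms into a reduced graph. We work directly with injections and do not use the regularity lemma.

\section{Proof of Theorems~\ref{main} and~\ref{brooks}}\label{sec:bdd}
Both theorems follow from one statement.

\begin{prop}\label{joint}
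For all $\Delta,q\ge2$ and $\eta>0$ there exist $\gamma>0$ and $n_0$ such that the following holds. Let $G,H$ be graphs on $n\ge n_0$ vertices with $\Delta(H)\le\Delta$ and $\delta(G)\ge(1-\frac1{\Delta+1}+\eta)n$. Suppose that $0<\tau\le\min\{e(H),\delta(G)-3n/4\}$, and that
$$\text{\rm(a) }\ \tau\le t(H)\qquad\text{or}\qquad\text{\rm(b) }\ \tau\le\delta(G)-\Big(1-\frac1{\Delta+2}\Big)n.$$
Then every $q$-colouring of $G$ contains a copy of $H$ with bias at least $\gamma\tau$.
\end{prop}

For Theorem~\ref{main}, take $\eta=\frac1{(\Delta+1)(\Delta+2)}$ and $\tau=\min\{m,e(H)\}$. For Theorem~\ref{brooks}, take $\tau=\min\{t(H),\eta n\}\ge\eta\,t(H)/\Delta$; here $\delta(G)-3n/4\ge\eta n$ because $\Delta\ge3$. If $\tau=0$, only the existence of a copy is claimed, and Corollary~\ref{extend} gives this.

We now prove Proposition~\ref{joint}. Let $\beta$ be given by Corollary~\ref{extend}, and choose
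$$1/n_0\ll\gamma\ll c\ll\beta,\eta,1/\Delta,1/q.$$

\subsection{Switchers}
A \emph{switcher} consists of a set $S\subseteq V(H)$ with $|S|\le4(\Delta+1)$, called its domain, and two embeddings $\psi,\psi'$ of $H[S]$ into $G$ such that
\begin{itemize}
\item[(i)] $\psi(S)=\psi'(S)$;
\item[(ii)] $\psi(v)=\psi'(v)$ whenever $v\in S$ has a neighbour outside $S$;
\item[(iii)] $e_i(\psi)\ne e_i(\psi')$ for some colour $i$.
\end{itemize}
A family of switchers is \emph{compatible} if their images are disjoint, their domains are disjoint, and no edge of $H$ joins two of the domains.

\begin{claim}
If there is a compatible family of $\lceil c\tau\rceil$ switchers, then some copy of $H$ has bias at least $\gamma\tau$.
\end{claim}
\begin{proof}
By Corollary~\ref{extend}, the union of the maps $\psi$ extends to an embedding of $H$. By (i) and (ii), we may replace $\psi$ by $\psi'$ in any subfamily, and each replacement affects only edges inside its own domain. At least $c\tau/q$ of the switchers satisfy (iii) for the same colour $i$. So there are two embeddings whose values of $e_i$ differ by at least $c\tau/q$. Apply Fact~\ref{two}.
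\end{proof}

We may therefore fix a maximal compatible family, and assume that it has fewer than $c\tau$ members (possibly none). Let $Q\subseteq V(G)$ be the union of their images. Let $R\subseteq V(H)$ be the set of vertices within distance $2$ of one of their domains. Then
\begin{equation}\label{small}
|Q|,|R|\le4(\Delta+1)^3c\tau\le\frac{\eta\tau}{10\Delta}.
\end{equation}
Put $G':=G-Q$. Any at most $\Delta+1$ vertices of $G$ have at least $(\Delta+1)\eta n$ common neighbours, so
\begin{equation}\label{common}
\text{any at most $\Delta+1$ vertices have at least $\eta n$ common neighbours in $G'$.}
\end{equation}
By maximality, there is no switcher whose image lies in $G'$ and whose domain is a union of sets $N_H[v]$ with $v\notin R$.

\subsection{The structure of the colouring}

\begin{claim}\label{allbal}
Every $4$-cycle in $G'$ is balanced.
\end{claim}
\begin{proof}
Suppose $x_0y_0x_1y_1$ is a $4$-cycle in $G'$ for which~\eqref{bal} fails, where $g$ is the indicator of colour $i$. Fewer than $\tau$ edges of $H$ meet $R$, so there is an edge $uv$ of $H-R$. If (a) holds, choose it to lie in no $K_{\Delta+1}$. Choose $u^*,v^*\notin R$ at distance at least $3$ from $u$, from $v$ and from each other. Call $u,v,u^*,v^*$ \emph{special}, and let $S$ be the union of their closed neighbourhoods.

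We embed the non-special vertices of $S$ one at a time into $G'-\{x_0,x_1,y_0,y_1\}$. The image of a vertex $z$ must be adjacent to
\begin{itemize}
\item the images of the previously embedded neighbours of $z$;
\item both $x_0$ and $x_1$, if $z$ is a neighbour of $v$ or $v^*$;
\item both $y_0$ and $y_1$, if $z$ is a neighbour of $u$ or $u^*$.
\end{itemize}
By~\eqref{common}, there is a suitable unused vertex whenever at most $\Delta+1$ adjacencies are required.

Start with $T:=N_H(u)\cap N_H(v)$, which has at most $\Delta-1$ vertices. The $j$th vertex of $T$ requires at most $j+3$ adjacencies. So a difficulty can arise only for the last vertex, and only if $|T|=\Delta-1$. If $T$ is not a clique, order it so that the last vertex has a non-neighbour in $T$; it then requires at most $\Delta+1$ adjacencies. If $T$ is a clique of order $\Delta-1$, then $uv$ lies in a $K_{\Delta+1}$, so (b) holds. In this case the $\Delta+2$ vertices of $G'$ used so far have at least $(\Delta+2)\tau>|Q|$ common neighbours in $G$. Any of these outside $Q$ is unused, and serves as the image of the last vertex.

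Every other non-special vertex of $S$ has exactly one special neighbour, so it requires at most $(\Delta-1)+2$ adjacencies. Thus the procedure succeeds.

For $a,b\in\{0,1\}$, complete this map to an embedding $\psi_{ab}$ of $H[S]$ by
$$v\mapsto x_a,\qquad v^*\mapsto x_{1-a},\qquad u\mapsto y_b,\qquad u^*\mapsto y_{1-b}.$$
The image of each edge other than $uv$ depends on at most one of $a$ and $b$. Hence
$$\sum_{a,b}(-1)^{a+b}e_i(\psi_{ab})=\sum_{a,b}(-1)^{a+b}g(x_ay_b)\ne0.$$
So two of the maps $\psi_{ab}$ form a switcher, a contradiction.
\end{proof}

Since $|Q|<\tau$, we have $\delta(G')>3n/4$. By Lemma~\ref{struct} there are a colour, say $1$, and an independent set $X$ such that the edges of $G'$ of colour $1$ are precisely those avoiding $X$. As $X$ is independent in $G$,
\begin{equation}\label{Xsize}
|X|\le n-\delta(G)\le n/4-\tau.
\end{equation}

\begin{claim}\label{reg}
If $X\ne\emptyset$, then all vertices of $H$ outside $R$ have the same degree in $H$.
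\end{claim}
\begin{proof}
Suppose two of them have different degrees. A third vertex outside $R$, at distance at least $3$ from both, differs in degree from one of them. So there are $v,v'\notin R$ at distance at least $3$ with $d_H(v)\ne d_H(v')$.

Pick $x\in X$ and $x'\in V(G')\setminus X$. By~\eqref{common}, we can greedily embed $H[N_H(v)\cup N_H(v')]$ into the common neighbourhood of $x$ and $x'$ in $G'$, since each vertex again requires at most $(\Delta-1)+2$ adjacencies. The images are adjacent to $x$, so they lie outside $X$. Their edges to $x'$ therefore have colour $1$, and their edges to $x$ do not. The two ways of mapping $\{v,v'\}$ onto $\{x,x'\}$ form a switcher, a contradiction.
\end{proof}

\subsection{Completing the proof}
Let $\phi$ be any embedding of $H$ into $G$; one exists by Corollary~\ref{extend}. Every edge of $G$ not of colour $1$ meets $X\cup Q$. If $X=\emptyset$, then $e_1(\phi)\ge e(H)-\Delta|Q|\ge e(H)/2+\tau/4$, by~\eqref{small} and $\tau\le e(H)$.

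Otherwise, let $d$ be the common degree from Claim~\ref{reg}. As $e(H)\ge\tau>\Delta|R|$, we have $d\ge1$. Moreover $e(H)\ge d(n-|R|)/2$, and at most $d|X|+\Delta|R|+\Delta|Q|$ edges of the copy do not have colour $1$. By~\eqref{small} and~\eqref{Xsize},
$$e_1(\phi)-\frac{e(H)}2\ge d\Big(\frac n4-|X|\Big)-2\Delta|R|-\Delta|Q|\ge\frac\tau2.$$
In both cases the bias is at least $\tau/4$. This proves Proposition~\ref{joint}.\qed

\begin{proof}[Proof of Corollary~\ref{cor}]
Let $r:=\Delta+1$ and note that $\delta_{r,q}\ge1-1/r$. Choose $0<\zeta\le\eta$ such that minimum degree $(\delta_{r,q}+\eta/2)N$ forces a perfect $K_r$-tiling of bias at least $\zeta N$, for all large multiples $N$ of $r$. If $t(H)\ge\zeta n/10$, apply Theorem~\ref{brooks}.

Otherwise at most $\zeta n/5$ vertices of $H$ lie outside its $K_r$-components. Embed these greedily. By the choice of $\zeta$, the rest of $G$ has a perfect $K_r$-tiling of bias at least $\zeta n/2$. The resulting copy of $H$ has bias at least $\zeta n/2-t(H)\ge\zeta n/4$.
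\end{proof}

\section{Proof of Theorem~\ref{all}}\label{sec:all}
We may assume $\eps<1$. Let $\beta$ and $C$ be given by Lemma~\ref{pack} for $\eps/4$; we may take $C\ge q$. Put $\zeta:=1/(8C)$ and $\pi:=\zeta^4/(8^4q)$, and choose
$$1/n_0\ll\gamma\ll1/K\ll\rho\ll\pi,\beta,\eps.$$
Write $\Sigma:=\sum_v\sqrt{d_H(v)}$, so $\Sigma\le2e(H)$. If $\Delta\le K$, the result follows from Theorem~\ref{main} with $m=\eps n/(\Delta+2)$, because $e(H)\le Kn/2$.

So assume $\Delta>K$. Put $F:=\overline G$ and $D:=n-1-\delta(G)$. Then
$$(\Delta+1)(D+1)\le(1-\eps)n\qquad\text{and}\qquad D+1\le n/K.$$

\subsection{Finding unbalanced $4$-cycles}
Suppose first that some colour appears on all but at most $\zeta n^2$ edges of $G$. Take the random packing of $(H,F,\emptyset)$ from Lemma~\ref{pack}. Each edge of $H$ receives a different colour with probability at most $2\zeta C=1/4$. So some copy has bias at least $e(H)/4\ge\Sigma/8$. We may therefore assume that every colour misses more than $\zeta n^2$ edges.

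\begin{claim}\label{many}
There is a colour $i$ such that, with probability at least $\pi$, four independent uniformly random vertices $x_0,y_0,x_1,y_1$ of $G$ form a $4$-cycle on which~\eqref{bal} fails for the indicator $g$ of colour $i$.
\end{claim}
\begin{proof}
The most frequent colour, red say, appears on at least $n^2/(4q)\ge\zeta n^2$ edges. Choose $z_1,\dots,z_8\in V(G)$ uniformly and independently. With probability at least $(2\zeta)^4-28/K\ge\zeta^4$ they span a $K_8$ in which $z_1z_2,z_3z_4$ are red and $z_5z_6,z_7z_8$ are not.

Such a $K_8$ contains an unbalanced $4$-cycle. Otherwise, by Lemma~\ref{struct}, it would be monochromatic after deleting one vertex, so three of these four disjoint edges would have the same colour. The claim follows by a union bound over quadruples of indices and colours.
\end{proof}

Fix this colour $i$. Extend $g$ by zero to all other pairs of vertices of $G$, and let $h$ be the indicator function of $E(H)$.

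\subsection{Choosing pairs to swap}
Let $k:=2\lfloor\rho n/2\rfloor$. For each $j\in[k]$, choose $v_j,v_j'\in V(H)$ and $x_j,x_j'\in V(G)$, all uniformly and independently. Write $V_j:=\{v_j,v_j'\}$ and $X_j:=\{x_j,x_j'\}$. For $j\ne l$, define the integer
$$a_{jl}:=\big(h(v_jv_l)-h(v_jv_l')-h(v_j'v_l)+h(v_j'v_l')\big)\big(g(x_jx_l)-g(x_jx_l')-g(x_j'x_l)+g(x_j'x_l')\big).$$
We \emph{discard} the index $j$ if any of the following holds, where $l$ ranges over $[k]\setminus\{j\}$:
\begin{itemize}
\item[(D1)] $v_j=v_j'$, or $x_jx_j'\notin E(G)$, or for some $l$ the set $V_j$ meets $V_l$ or $X_j$ meets $X_l$;
\item[(D2)] for some $l$, there is an edge of $H$ between $V_j$ and $V_l$ and an edge of $F$ between $X_j$ and $X_l$;
\item[(D3)] some vertex of $N_H(V_j)$ lies in $N_H(V_l)$ for more than $\eps\Delta/2$ indices $l$;
\item[(D4)] some vertex of $N_F(X_j)$ lies in $N_F(X_l)$ for more than $\eps D/2$ indices $l$.
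\end{itemize}
Let $I$ be the set of remaining indices. Put $I_1:=I\cap[k/2]$ and $I_2:=I\setminus I_1$. For $j\in I_1$, let $N_j$ be the number of $l\in I_2$ with $v_jv_l\in E(H)$ and $a_{jl}\ne0$.

\begin{claim}\label{roots}
$\Ex\sum_{j\in I_1}\sqrt{N_j}\ge\rho^2\eps^2\pi\Sigma/10$.
\end{claim}
\begin{proof}
Fix $j\le k/2<l$ and an ordered pair $(v,u)$ with $vu\in E(H)$. Condition on $v_j=v$ and $v_l=u$. With probability at least $\eps^2$ we have $h(v_j'u)=h(vv_l')=0$, and then the first factor of $a_{jl}$ is positive. The second factor is independent of the first, and is non-zero with probability at least $\pi$ by Claim~\ref{many}. So $a_{jl}\ne0$ with probability at least $\eps^2\pi$.

Next we bound the conditional probability that $j$ is discarded. Event (D1) has probability at most $1/n+1/K+8\rho$. Event (D2) has probability at most $4D/n+k(4\Delta/n)(4D/n)\le4/K+16\rho$, where the first term accounts for the index $l$.

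For (D3) to hold, one of the at most $2\Delta$ vertices of $N_H(V_j)$ must lie in $N_H(V_{l'})$ for more than $\eps\Delta/2-1\ge\eps\Delta/4$ indices $l'\notin\{j,l\}$. With $p:=\lfloor\eps\Delta/4\rfloor+1$, this has probability at most
$$2\Delta\binom kp\Big(\frac{2\Delta}n\Big)^p\le\frac{8p}\eps\Big(\frac{8e\rho}\eps\Big)^p\le\frac{400\rho}{\eps^2}.$$
Event (D4) is unaffected by the conditioning. The same calculation, with $D$ in place of $\Delta$, bounds its probability by $400\rho/\eps^2$, whatever the value of $D$.

The same estimates hold for $l$. So, with conditional probability at least $\eps^2\pi/2$, we have $j,l\in I$ and $a_{jl}\ne0$. By (D1), $N_j\le d_H(v_j)$, and hence $\sqrt{N_j}\ge N_j/\sqrt{d_H(v_j)}$ whenever $N_j>0$. Summing over $j$, $l$ and $(v,u)$ gives
$$\Ex\sum_{j\in I_1}\sqrt{N_j}\ge\frac{k^2}{4n^2}\cdot\frac{\eps^2\pi}2\sum_{(v,u)}\frac1{\sqrt{d_H(v)}}\ge\frac{\rho^2\eps^2\pi}{10}\Sigma.\qedhere$$
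\end{proof}

Fix an outcome that attains the bound in Claim~\ref{roots}.

\subsection{Embedding the rest and swapping}
Let $H':=H-\bigcup_{j\in I}V_j$ and $F':=F-\bigcup_{j\in I}X_j$. Let $Z$ consist of the pairs in $V(H')\times V(F')$ that lie in $N_H(V_j)\times N_F(X_j)$ for some $j\in I$.

Suppose $z\in V(H')$ lies in $N_H(V_j)$ for exactly $s$ indices $j\in I$. By (D3), $s\le1+\eps\Delta/2$. Therefore
$$|Z(z)|+d_{H'}(z)D\le2sD+(\Delta-s)D\le(1+\eps/2)(\Delta+1)D\le(1-\eps/2)n.$$
By (D4), the symmetric bound holds for the vertices of $F'$. Also $|Z|\le4k\Delta D\le4\rho n^2$, and the triple $(H',F',Z)$ has order at least $(1-2\rho)n$. So it is $(\eps/4,\beta)$-sparse, and it has a packing $\phi$ by Lemma~\ref{pack}.

For $\sigma\in\{-1,1\}^I$, extend $\phi$ to a map $\phi_\sigma$ by sending $(v_j,v_j')$ to $(x_j,x_j')$ if $\sigma_j=1$, and to $(x_j',x_j)$ otherwise. By (D1), (D2) and the definition of $Z$, every $\phi_\sigma$ is an embedding of $H$ into $G$.

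The image of an edge depends on at most two coordinates of $\sigma$. So $P(\sigma):=e_i(\phi_\sigma)$ is a multilinear polynomial of degree at most $2$. Only the edges between $V_j$ and $V_l$ contribute to the coefficient of $\sigma_j\sigma_l$, and averaging over the four values of $(\sigma_j,\sigma_l)$ shows that this coefficient is $a_{jl}/4$. Writing $\sigma=(\sigma^1,\sigma^2)$ according to $I=I_1\cup I_2$, we obtain
\begin{equation}\label{bilin}
P(\sigma^1,\sigma^2)-P(-\sigma^1,\sigma^2)-P(\sigma^1,-\sigma^2)+P(-\sigma^1,-\sigma^2)=\sum_{j\in I_1}\sigma_j\sum_{l\in I_2}a_{jl}\sigma_l.
\end{equation}

Choose $\sigma^2$ uniformly at random, and let $Y_j:=\sum_{l\in I_2}a_{jl}\sigma_l$. Then $\Ex Y_j^2\ge N_j$ and $\Ex Y_j^4\le3(\Ex Y_j^2)^2$, so H\"older's inequality gives $\Ex|Y_j|\ge\sqrt{N_j/3}$. Fix $\sigma^2$ with $\sum_j|Y_j|\ge\sum_j\sqrt{N_j/3}$, and for $j\in I_1$ give $\sigma_j$ the sign of $Y_j$. By~\eqref{bilin}, two values of $P$ differ by at least $\frac14\sum_j\sqrt{N_j}$. Claim~\ref{roots} and Fact~\ref{two} now give a copy of $H$ with bias at least $\gamma\Sigma$.\qed

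\section{Proof of Lemma~\ref{pack}}\label{sec:pack}
The lemma is symmetric in $J$ and $F$. So throughout this section we assume $\Delta\le D$, and hence $\Delta\le\sqrt n$. In particular, there are only $e^{o(n)}$ pairs $(v,Y)$ with $v\in A$, $Y\subseteq B$ and $|Y|\le\Delta$.

\subsection{An almost complete packing}
Given an ordering $v_1,\dots,v_n$ of $A$, weights $\omega:B\to[0,1]$ and $\lambda>0$, the \emph{weighted process} treats the vertices in order. If the positions available for $v_j$ have total weight $\Omega$, then $v_j$ is placed at each available position $x$ with probability $\omega(x)/(\Omega+\lambda n)$. With the remaining probability it is skipped. Let $U$ be the set of positions unoccupied at the end, so $|U|$ is the number of skipped vertices.

\begin{lem}\label{almost}
Let $0<\eps,\alpha<1$ and $\mu:=\eps^2/100$. There exist $\lambda>0$ and $n_0$ such that every $(\eps,\mu^2)$-sparse triple of order $n\ge n_0$ with $\Delta\le D$ has an ordering and weights for which $\Ex|U|\le2\alpha n$.
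\end{lem}

To prove this, set
$$\sigma:=\frac{\alpha\eps^2}{14},\quad\theta:=\frac{\sigma\alpha\mu}4,\quad L:=\Big\lceil\frac{10}{\eps^2}\Big\rceil,\quad\lambda:=\theta^{L+1},\quad a:=\frac{2D}{\lambda n},\quad b:=\frac2{\lambda n},\quad\Lambda:=4e^{8/\lambda^2}.$$
Given an ordering, let $k(v)$ be the number of $J$-neighbours of $v$ that precede $v$. Let $n_\ell(v)$ be the number of increasing paths in $J$ with $\ell$ edges that start at $v$, and put $R(v):=\sum_{\ell\ge0}a^\ell n_\ell(v)\ge1$.

\begin{claim}\label{order}
There is an ordering of $A$ such that
\begin{itemize}
\item[(O1)] for each integer $0\le j\le n$, at least $j-2\mu n$ vertices $v$ satisfy $k(v)D\le(1-\eps)j$;
\item[(O2)] $\sum_vR(v)^2\le\Lambda n$.
\end{itemize}
\end{claim}
\begin{proof}
Order the vertices by independent uniform times in $[0,1]$. Then $k(v)$ is uniform on $\{0,\dots,d_J(v)\}$, so $\Pb(k(v)\le z(\Delta+1))\ge z$ for all $z\le1$. Let
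$$\chi_j(z):=\min\{1,\max\{0,(j/n-z)/\mu\}\}\qquad\text{and}\qquad S_j:=\sum_v\chi_j\Big(\frac{k(v)}{\Delta+1}\Big).$$
Then $\Ex S_j\ge j-\mu n$. Changing the time of one vertex changes its own term by at most $1$, and the term of each neighbour by at most $1/(\mu(\Delta+1))$. So it changes $S_j$ by at most $1+1/\mu$. By McDiarmid's inequality, with probability $1-o(1)$ we have $S_j\ge j-2\mu n$ for all $j$. A vertex that contributes to $S_j$ has $k(v)D\le j(\Delta+1)D/n\le(1-\eps)j$. This gives (O1).

Next, $n_\ell(v)\le\Delta^\ell$ and $\Ex n_\ell(v)\le\Delta^\ell/\ell!$. By the Cauchy--Schwarz inequality,
$$\Ex R(v)^2\le2\sum_\ell(2a^2)^\ell\,\Ex n_\ell(v)^2\le2e^{2a^2\Delta^2}\le\Lambda/2,$$
since $a\Delta\le2/\lambda$. So (O2) holds with probability at least $1/2$.
\end{proof}

Fix such an ordering, and write $R_j:=R(v_j)$.

\begin{claim}\label{conc}
There is $c=c(\eps,\alpha)>0$ such that, for all weights $\omega$ and all $Q\subseteq B$,
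$$\Pb\big(|U\cap Q|<\Ex|U\cap Q|-\sigma n\big)\le e^{-cn}.$$
\end{claim}
\begin{proof}
Consider two runs of the process that agree before step $s$ and have prescribed outcomes at step $s$. Couple each later step optimally. Let $p_j$ be the probability that the runs treat $v_j$ differently; thus $p_j=0$ for $j<s$.

An earlier vertex that is treated differently changes the set of positions available for $v_j$ by at most $2$ elements, and by at most $2D$ further elements if it is a $J$-neighbour of $v_j$. All weights are at most $1$, and the normalising sums are at least $\lambda n$. So the total variation distance between the two distributions for $v_j$ is at most the size of the symmetric difference of the available sets, divided by $\lambda n$. Hence
$$p_j\le\sum_{i<j}M_{ij}p_i\quad\text{for }j\ne s,\qquad\text{where }M_{ij}:=b+a\cdot\mathbf 1[v_iv_j\in E(J)].$$

Put $\Pi_i:=\prod_{j>i}(1+bR_j)$ and $T_i:=R_i\Pi_i$. By telescoping, $1+b\sum_{j>i}T_j=\Pi_i$. By the definition of $R$, and since $\Pi_j\le\Pi_i$ for $j>i$,
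$$a\sum_{j>i:\ v_iv_j\in E(J)}T_j\le(R_i-1)\Pi_i.$$
Adding these gives $1+\sum_{j>i}M_{ij}T_j\le T_i$. Therefore
$$\sum_ip_i\le\sum_ip_i\Big(T_i-\sum_{j>i}M_{ij}T_j\Big)=\sum_jT_j\Big(p_j-\sum_{i<j}M_{ij}p_i\Big)\le T_s\le R_se^{2\Lambda/\lambda},$$
where the last step uses $\sum_jR_j\le\Lambda n$.

Each vertex that is treated differently changes $|U\cap Q|$ by at most $1$. So the $s$th difference of the Doob martingale of $|U\cap Q|$ is at most $R_se^{2\Lambda/\lambda}$ in absolute value. The claim follows from (O2) and Azuma's inequality.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{almost}]
Since $\lambda>0$, the probability $u(x):=\Pb(x\in U)$ is a continuous function of $\omega$. By Brouwer's theorem, the map on $[0,1]^B$ given by
$$\omega(x)\longmapsto\min\{1,\max\{0,\omega(x)+u(x)-\alpha\}\}$$
has a fixed point $\omega$. For these weights, $u(x)\ge\alpha$ whenever $\omega(x)>0$, and $u(x)\le\alpha$ whenever $\omega(x)<1$.

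Suppose for a contradiction that $\Ex|U|>2\alpha n$. Put $X_i:=\{x:\omega(x)\ge\theta^i\}$. Then $\Ex|U\cap X_0|>\alpha n$, and $\Ex|U\cap Q|\ge\alpha|Q|$ for all $Q\subseteq X_i$. By Claim~\ref{conc} and a union bound, the following event $\mathcal E$ has probability $1-o(1)$:
\begin{itemize}
\item $|U\cap X_0|\ge\alpha n/2$;
\item $|U\cap Q|\ge\alpha|Q|-\sigma n$ for every $Q=X_i\setminus(Z(v)\cup N_F(Y))$ with $i\le L$, $v\in A$ and $|Y|\le\Delta$.
\end{itemize}

For $0\le i\le L$, call a vertex \emph{$i$-rich} if at least $\sigma n$ positions of $X_i$ are available for it at its turn. Given any history in which a vertex is $i$-rich, the probability that it is skipped or placed outside $X_{i+1}$ is at most
\begin{equation}\label{rich}
\frac{\lambda n+\theta^{i+1}n}{\theta^i\sigma n}\le\frac{2\theta}\sigma=\frac{\alpha\mu}2.
\end{equation}
At most $|X_{i+1}|$ vertices are placed in $X_{i+1}$. Taking expectations, we deduce that
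\begin{equation}\label{grow}
\text{if $\mathcal E$ implies that at least $r$ vertices are $i$-rich, then }|X_{i+1}|\ge r-\mu n.
\end{equation}
Let $Y_v$ be the set of images of the $J$-neighbours placed before $v$. Every position of $U$ outside $Z(v)\cup N_F(Y_v)$ was available for $v$. Hence
\begin{equation}\label{crit}
\text{on $\mathcal E$, a vertex $v$ is $i$-rich whenever }|X_i\setminus(Z(v)\cup N_F(Y_v))|\ge\eps^2n/7.
\end{equation}

We first show that $X_1$ is large. By the second part of (S2), each position of $U$ was available for at least $\eps n$ vertices at their turns. By double counting, at least $\eps n/2$ vertices each had at least $\eps|U\cap X_0|/2$ available positions in $X_0$. On $\mathcal E$ these vertices are $0$-rich. So $|X_1|\ge\eps n/3$ by~\eqref{grow}.

Next suppose that $1\le i\le L$ and $|X_i|\le(1-\eps/2)n$. Apply (O1) with $j:=\lfloor(1+\eps/2)|X_i|\rfloor\le n$. By (S3), at most $\mu n$ vertices have $|Z(v)|>\mu n$. So at least $j-3\mu n$ vertices satisfy both $k(v)D\le(1-\eps/2)|X_i|$ and $|Z(v)|\le\mu n$. For each of them,
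$$|X_i\setminus(Z(v)\cup N_F(Y_v))|\ge\eps|X_i|/2-\mu n\ge\eps^2n/7.$$
By~\eqref{crit} and~\eqref{grow}, $|X_{i+1}|\ge j-4\mu n\ge|X_i|+\eps^2n/10$.

This cannot happen for all $1\le i\le L$. So $|X_i|>(1-\eps/2)n$ for some $i\le L$. By the first part of (S2) and~\eqref{crit}, on $\mathcal E$ every vertex is $i$-rich. Now~\eqref{rich} gives $\Ex|U|\le\alpha\mu n/2+o(n)$, a contradiction.
\end{proof}

\subsection{Choosing absorbers}
We now prove Lemma~\ref{pack}. Choose
$$1/n\ll\beta\ll\rho_2\ll1/K\ll\rho_1\ll\eps,$$
and put $\xi:=\rho_2(\eps/2)^{K+2}/3$. If $\Delta>K$, let $\rho:=\rho_1$, $s:=1$ and $S(w):=\{w\}$ for $w\in A$. If $\Delta\le K$, let $\rho:=\rho_2$, $s:=K+1$ and $S(w):=N_J[w]$. The random packing is built in three phases.

\emph{Phase 1} has $\lfloor\rho n\rfloor$ rounds. In each round, choose $w\in A$ uniformly at random. If $S(w)$ contains a placed vertex, do nothing. Otherwise, declare $w$ an \emph{absorber} and place the vertices of $S(w)$ one at a time, starting with $w$, each at a uniformly random available position. At most $s\rho n\le\rho_1n$ vertices are placed in total, so by (S2) there are always at least $\eps n/2$ available positions. Let $\psi$ be the resulting partial packing.

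A \emph{test} is a tuple $(v,Y,x,Y')$ with $v\in A$, $x\in B$, $Y\subseteq B$ and $Y'\subseteq A$, where $|Y|\le d_J(v)$ and $|Y'|\le d_F(x)$. If $\Delta\le K$ we require $Y'=\emptyset$. An absorber $w$ \emph{passes} the test if
\begin{itemize}
\item[(T1)] $w\notin Z(x)\cup N_J(Y')$;
\item[(T2)] $\psi(w)\notin Z(v)\cup N_F(Y)$;
\item[(T3)] no vertex of $S(w)\setminus\{w\}$ is placed in $N_F(x)$.
\end{itemize}

\begin{claim}\label{tests}
With probability $1-o(1)$, every test is passed by at least $\xi n$ absorbers.
\end{claim}
\begin{proof}
Fix a test, and consider the start of a round. At most $\beta n^2+2s\rho n^2$ pairs $(u,y)$ consist of an unplaced vertex $u$ and a position $y$ not available for it. Call a vertex \emph{heavy} if it is placed, or if more than $\eps n/2$ positions are not available for it. There are at most $(2\beta+5s\rho)n/\eps$ heavy vertices, and each lies in at most $s$ sets $S(w)$. So at most $\eps n/2$ sets $S(w)$ contain a heavy vertex.

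By (S2), with probability at least $\eps/2$ the chosen vertex $w$ satisfies (T1) and $S(w)$ has no heavy vertex. Given this, (S2) shows that (T2) holds with probability at least $\eps/2$. For each further vertex of $S(w)$, the number of positions that are unavailable or lie in $N_F(x)$ is at most
$$\eps n/2+\Delta(D+1)+D\le(1-\eps/2)n.$$
So it is placed outside $N_F(x)$ with conditional probability at least $\eps/2$.

Thus, whatever the history, each round produces an absorber that passes the test with probability at least $p:=(\eps/2)^{s+1}$. By Chernoff's bound, fewer than $p\rho n/3$ absorbers pass it with probability at most $e^{-p\rho n/9}$. Note that $p\rho/3\ge\xi$.

If $\Delta\le K$, there are $e^{o(n)}$ tests. If $\Delta>K$, then $D\le n/K$, so there are at most $e^{o(n)}(eK)^{n/K}$ tests, while $p\rho=\eps^2\rho_1/4$ does not depend on $K$. In both cases a union bound completes the proof.
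\end{proof}

We abort if the conclusion of Claim~\ref{tests} fails.

\subsection{Completing the packing}
By Fact~\ref{resid}, the residual triple of $\psi$ is $(\eps/2,4\rho_1)$-sparse. In \emph{Phase 2} we run the weighted process on it, as given by Lemma~\ref{almost} with $\eps/2$ and $\alpha:=\xi/16$. We abort if more than $\xi n/4$ vertices are skipped. By Markov's inequality, the overall probability of not aborting is at least $1/3$.

In \emph{Phase 3} we pair the unplaced vertices with the unoccupied positions, and treat the pairs one at a time. Consider a pair $(v,x)$, and let $\phi$ be the current partial packing. Let $Y$ be the set of images of the placed $J$-neighbours of $v$. Let $Y':=\phi^{-1}(N_F(x))$ if $\Delta>K$, and $Y':=\emptyset$ otherwise. At least $\xi n-\xi n/4-\Delta\ge\xi n/2$ absorbers pass the test $(v,Y,x,Y')$, have not yet been moved, and are not adjacent to $v$ in $J$. Choose one of them, $w$, uniformly at random. Move $w$ to $x$, and place $v$ at $\psi(w)$.

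The result is again a partial packing. Indeed, (T2) shows that $v$ may be placed at $\psi(w)$, and (T1) shows that $(w,x)\notin Z$. It remains to see that no $J$-neighbour of $w$ occupies a position in $N_F(x)$. If $\Delta>K$, this follows from (T1). If $\Delta\le K$, it follows from (T3): the sets $S(w)$ of distinct absorbers are disjoint, so the neighbours of $w$ are not absorbers and never move. Hence Phase 3 ends with a packing.

Finally we bound the probabilities. A \emph{step} is the treatment of one vertex in Phase 1 or 2, or of one pair in Phase 3. A step \emph{creates} $(u,y)$ if it puts $u$ at $y$. At most three steps can create a given pair $(u,y)$: the step treating $u$ in Phase 1 or 2, and the steps of Phase 3 with $v=u$ or $x=y$. In each of them, at most one outcome creates $(u,y)$. This outcome has conditional probability at most $C_0/n$, where $C_0:=2\max\{1/\eps,1/\lambda,1/\xi\}$. So, given any history, $(u,y)$ is subsequently created with probability at most $3C_0/n$.

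Let $u\ne u'$. It follows that $(u,y)$ and $(u',y')$ are created at different steps with probability at most $18C_0^2/n^2$. They can be created at the same step only in Phase 3. In that case, up to symmetry, $u'$ is an absorber with $\psi(u')=y$, and it is chosen in the step with $v=u$. Counting both symmetric cases, this has probability at most $2C_0^2/n^2$. Conditioning on not aborting, we obtain Lemma~\ref{pack} with $C:=60C_0^2$.\qed

\section{Open problems}
Theorem~\ref{main} is exact but requires $\Delta$ to be fixed, while Theorem~\ref{all} covers all $\Delta$ but loses a factor $1-\eps$. A common strengthening may hold.

\begin{question}
Let $n$ be large and $\Delta\ge2$ arbitrary. Suppose that $G$ and $H$ have $n$ vertices, $1\le\Delta(H)\le\Delta$ and $(\Delta+2)(n-\delta(G))<n$. Does every $2$-colouring of $G$ contain a copy of $H$ with positive bias?
\end{question}

We have determined the order of the bias for bounded $\Delta$, but our constants are far from optimal. For complete hosts, the best constants for clique tilings and $2$-factors are found in~\cite{CGK}.

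\begin{question}
Given $\Delta$ and $\delta>1-\frac1{\Delta+2}$, what is the largest $\gamma$ such that minimum degree $\delta n$ forces, in every $2$-colouring, a copy of each $\Delta$-regular $n$-vertex graph with bias at least $(\gamma-o(1))n$?
\end{question}

Finally, by Corollary~\ref{cor}, the only remaining step in finding the $q$-colour threshold for the class of graphs of maximum degree $\Delta\ge3$ is to evaluate $\delta_{\Delta+1,q}$ for small $q$. This problem is posed in~\cite{CCGL}.

\end{document}
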